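\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\pr}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ddiv}{\operatorname{div}^2}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sym}{\mathrm{Sym}_0}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remk}[lem]{Remark}

\title{The sharp range of space and time H\"older exponents for nonconservative solutions of the SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

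\begin{document}
\maketitle

\begin{abstract}
We show that the surface quasi-geostrophic equation has nonzero weak solutions with compact support in time and $\La^{-1/2}\theta\in C_t^0C_x^\alpha\cap C_t^\beta C_x^0$ if and only if $\alpha<1/2$, whatever the value of $\beta$. Below the threshold we prove an h-principle with solutions that are infinitely differentiable in time with values in every $C^\alpha$, $\alpha<1/2$. At the threshold we prove that the Hamiltonian is conserved if $\La^{-1/2}\theta$ is norm continuous in time with values in $C^{1/2}$, or if it belongs to $C^{1/2}_{t,x}$.
\end{abstract}

\section{Introduction}

The surface quasi-geostrophic (SQG) equation for a mean zero scalar field $\theta$ on $\T^2=(\R/2\pi\Z)^2$ is
\begin{equation}\label{eq:SQG}
\pr_t\theta+u\cdot\nb\theta=0,\qquad u=\nb^\perp\psi,\qquad \psi=\La^{-1}\theta,
\end{equation}
where $\La=(-\Delta)^{1/2}$ and $\xi^\perp=(-\xi_2,\xi_1)$. Its smooth solutions conserve the Hamiltonian $\HH(t)=\frac12\|\La^{-1/2}\theta(t)\|_{L^2}^2$. A nonzero weak solution with compact support in time violates both this law and uniqueness. The first such solutions are due to Buckmaster, Shkoller and Vicol \cite{BSV}. Isett and Ma \cite{IM} constructed them in the class
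\begin{equation}\label{eq:class}
\La^{-1/2}\theta\in C_t^0C_x^\alpha\cap C_t^\beta C_x^0(\R\times\T^2)
\end{equation}
for $\alpha<3/10$ and $\beta<1/4$, and proved an h-principle in this class. Our aim is to find all the pairs $(\alpha,\beta)$ for which their theorems hold. The following is known.

\begin{enumerate}
\item Isett and Looi \cite{IL} and Dai, Giri and Radu \cite{DGR} reached every $\alpha<1/2$, using the Newton iteration of \cite{GR}. The paper \cite{IL} also proves the h-principle and nonuniqueness for smooth data. Combined with the equation, these spatial bounds give every $\beta<1/2$. The waves in these schemes are carried by the flow, so they oscillate in time as well as in space. In the Lebesgue scale, Dai \cite{Dai} has recently obtained nonconservative solutions in $C_tL^p_x$ for all $p<3$, after the work \cite{BJN}.
\item Cheng, Kwon and Li \cite{CKL} constructed steady weak solutions with $\alpha<1/6$. Their scheme has been adapted to evolution problems, for instance in \cite{HZZ}.
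\item The Hamiltonian is conserved when $\theta\in L^3_{t,x}$ \cite{IV}, and under a critical Besov condition \cite{IM2}. Such criteria rest on flux estimates in the manner of \cite{CET,CCFS}, which need the dyadic pieces of $\theta$ to tend to zero. At $\alpha=1/2$ these pieces are only bounded.
\end{enumerate}

Throughout, $C_t^nC_x^\alpha$ denotes the $C^n$ maps into the Banach space $C^\alpha(\T^2)$ with its norm topology. We prove three theorems, the first being a consequence of the other two.

\begin{thm}[The range of exponents]\label{thm:range}
Let $\alpha,\beta>0$. There is a nonzero weak solution of \eqref{eq:SQG} with compact support in time in the class \eqref{eq:class} if and only if $\alpha<1/2$.
\end{thm}

\begin{thm}[h-principle with smoothness in time]\label{thm:h}
Let $f\in C_c^\infty(\R\times\T^2)$ have mean zero at each time, and let $\JJ_f$ be the time support of $\pr_tf+\nb^\perp\La^{-1}f\cdot\nb f$. There are weak solutions $\theta^{(i)}$, $i\ge1$, of \eqref{eq:SQG} with
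\[
\La^{-1/2}\theta^{(i)}\in C_t^nC_x^\alpha(\R\times\T^2)\qquad\text{for all } n\ge0\text{ and all }0<\alpha<1/2,
\]
such that
\begin{enumerate}
\item[(i)] $\theta^{(i)}(t)=f(t)$ whenever $\operatorname{dist}(t,\JJ_f)\ge1/i$;
\item[(ii)] $\widehat{\theta^{(i)}}(t,\xi)=\hat f(t,\xi)$ for all $t$ and all $|\xi|\le i$;
\item[(iii)] $\La^{-1/2}\theta^{(i)}\rightharpoonup\La^{-1/2}f$ weak-$*$ in $L^\infty(\R\times\T^2)$.
\end{enumerate}
\end{thm}

In particular, every smooth mean zero datum has infinitely many solutions of this regularity. For the endpoint, write $\delta_hF(t)=F(t+h)-F(t)$, and let $P_j$ be the Littlewood--Paley projection to frequencies of size $2^j$.

\begin{thm}[Conservation at the endpoint]\label{thm:rigid}
Let $\theta$ be a weak solution on an open interval $I$ with $\sup_{t\in I}\|\La^{-1/2}\theta(t)\|_{C^{1/2}}<\infty$. Suppose that for every compact interval $I'\subset I$
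\begin{equation}\label{eq:hyp}
\lim_{j\to\infty}\ \sup_{0<h\le2^{-j}j^{-1/2}}\|\delta_hP_j\theta\|_{L^1(I'\times\T^2)}=0.
\end{equation}
Then $\HH$ is constant. Condition \eqref{eq:hyp} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\La^{-1/2}\theta\in C_t^0C_x^{1/2}$;
\item[(b)] $\La^{-1/2}\theta\in C_t^{1/2}C_x^0$, or more generally $\|\delta_h\La^{-1/2}\theta\|_{L^1(I'\times\T^2)}=o(h^{1/2}|\log h|^{1/4})$ as $h\downarrow0$ for each $I'$.
\end{enumerate}
\end{thm}

We do not decide whether $\HH$ can vary when $\La^{-1/2}\theta$ is merely bounded in $C^{1/2}_x$, with no hypothesis on time dependence. Every solution in that larger class satisfies the estimate in (b) with $O$ in place of $o$ (Remark~\ref{rem:auto}). A nonconservative one would have to saturate this estimate.

The proofs rest on the following points.

\begin{enumerate}
\item The correction at each stage is a rapidly oscillating array of vortices that stays at rest while the coarse flow passes through it. It is modeled on a family of exact periodic solutions whose mean velocity and mean stress can be prescribed independently (Proposition~\ref{prop:block}). The leading transport error then cancels the leading self-interaction, and we need neither transported phases nor a Newton iteration. The mean velocity must be small relative to the amplitude. This is acceptable for SQG because the amplitudes increase along the iteration.

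Traveling profiles were used in convex integration in \cite{BCK,BJN}, where they move and cancel the stress on time average. We find our profiles through the classical ansatz in which the scalar is a function of the relative stream function. See \cite{GS} for SQG in the plane, and \cite{Eig} for traveling Euler waves near an eigenfunction on the torus.

\item From \cite{IM} we take the double divergence form of the error and, as also in \cite{BSV}, the compact frequency support. We use a linear phase version of the Microlocal Lemma of \cite{IV}. High time derivatives are estimated crudely, with a loss that is essentially independent of their order, and the loss is removed by interpolation as in Nash--Moser schemes.

\item At the endpoint, the coarse velocity $\sum_{i\le j}P_iu$ behaves like a random walk in $j$, an analogy familiar for Bloch and Zygmund functions \cite{Mak}. Its increments are small on average where it is much smaller than $\sqrt j$. Where it has size $\sqrt j$, it would sweep the pieces $P_j\theta$ too quickly for \eqref{eq:hyp} to hold, unless their velocities are nearly parallel to it. In both cases the flux of $\HH$ is small on average over scales.
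\end{enumerate}

\section{SQG-Reynolds flows}

The \emph{spectrum} of a field is the support of its spatial Fourier transform. Fix a smooth radial function $\varphi$ with $\varphi(\xi)=1$ for $|\xi|\le1$ and $\varphi(\xi)=0$ for $|\xi|\ge2$. Set $D=-i\nb$ and $L_\mu=\varphi(D/\mu)$. Let $\Sym$ be the space of symmetric traceless $2\times2$ matrices, and write $\ddiv R=\pr_j\pr_lR^{jl}$. The operator $\RR^{jl}=2\pr_j\pr_l\Delta^{-2}-\delta^{jl}\Delta^{-1}$ takes values in $\Sym$ and satisfies $\ddiv\RR g=g$ for $g$ of mean zero.

\subsection{The nonlinearity}

We write the nonlinearity by means of the harmonic extension, as in \cite[(2.1)]{Dai}. Let
\[
\tau(\xi)=\tfrac12(\xi\otimes\xi^\perp+\xi^\perp\otimes\xi)\in\Sym,\qquad Q[\psi]=\int_0^\infty\tau(\nb e^{-z\La}\psi)\,dz,
\]
and let $Q[\cdot,\cdot]$ be the associated symmetric bilinear form. For smooth $\psi$,
\begin{equation}\label{eq:Q}
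\nb^\perp\psi\cdot\nb\La\psi=-\ddiv Q[\psi].
\end{equation}
Indeed, $F=e^{-z\La}\psi$ is harmonic in $(x,z)$, so
\[
\pr_z(\pr_zF\,\nb F)=-\pr_j(\pr_jF\,\nb F)+\tfrac12\nb\big(|\nb F|^2+(\pr_zF)^2\big).
\]
The left side integrates over $z>0$ to $\La\psi\,\nb\psi$. Rotating by a right angle and taking the divergence gives \eqref{eq:Q}.

By Plancherel, $Q$ is a bounded bilinear map $H^{1/2}\times H^{1/2}\to L^1$, and the spatial mean of $Q[\psi]$ is
\begin{equation}\label{eq:Qbar}
\bar Q[\psi]=\sum_{k\ne0}\frac{|\hat\psi(k)|^2}{2|k|}\,\tau(k),\qquad\text{where }\psi=\sum_k\hat\psi(k)e^{ik\cdot x}.
\end{equation}
A \emph{weak solution} is a mean zero field $\theta\in L^2_{t,\mathrm{loc}}H^{-1/2}_x$ with $\pr_t\theta=\ddiv Q[\La^{-1}\theta]$ in distributions. This is the notion used in \cite{BSV,IM}, since the nonlinearity has only one continuous extension to $H^{-1/2}$.

\subsection{Frequency and amplitude levels}

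Fix $f$ as in Theorem~\ref{thm:h}. Until the end of Section~\ref{sec:h}, constants may depend on $f$. Put
\[
R_f=\RR\big[\pr_tf+\nb^\perp\La^{-1}f\cdot\nb f\big],\qquad \EE[\vt]=2Q[\La^{-1}f,\La^{-1}\vt]-R_f.
\]
Then $f+\vt$ is a weak solution exactly when
\begin{equation}\label{eq:target}
\pr_t\vt=\ddiv\big(Q[\La^{-1}\vt]+\EE[\vt]\big).
\end{equation}

We use the norms $\|F\|_n=\max_{m\le n}\|\pr_t^mF\|_{C^0(\R\times\T^2)}$, which count time derivatives only. The Landau--Kolmogorov inequality and its standard consequences read
\begin{equation}\label{eq:tame}
\begin{gathered}
\|F\|_n\lesssim_m\|F\|_0^{1-n/m}\|F\|_m^{n/m}\quad(n\le m),\\
\|FG\|_n\lesssim_n\|F\|_n\|G\|_0+\|F\|_0\|G\|_n,\qquad
\|c(F)\|_n\lesssim_n\|c\|_{C^n}(1+\|F\|_n).
\end{gathered}
\end{equation}
In the last inequality $F$ takes values in a fixed closed ball on which $c$ is smooth.

\begin{defn}\label{def:flow}
Let $\Xi\ge1$ and $N\ge10$ be integers and let $A\ge N$. An \textbf{SQG-Reynolds flow with levels $(\Xi,A,N)$} consists of a mean zero scalar $\vt$ and a $\Sym$-valued field $R$, both smooth and compactly supported in time, with the following properties. With $v=\nb^\perp\La^{-1}\vt$,
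\begin{equation}\label{eq:reynolds}
\pr_t\vt+v\cdot\nb\vt=\ddiv\big(L_\Xi\EE[\vt]+R\big).
\end{equation}
The spectra of $\vt$ and $R$ lie in $|\xi|\le\Xi/2$ and $|\xi|\le2\Xi$ respectively. Finally,
\begin{equation}\label{eq:levels}
\|\vt\|_0,\ \|v\|_0\le A,\qquad \|R\|_0\le\frac{A^2}{N\Xi},\qquad M_1\le\frac{\Xi}{N},
\end{equation}
where
\[
M_n:=N^n+\frac{\|\vt\|_n+\|v\|_n}{A}+\frac{N\Xi}{A^2}\|R\|_n.
\]
\end{defn}

These conditions imply $M_0\le4$ and $N^2\le\Xi$.

\section{Main Lemma}

\begin{lem}[Main Lemma]\label{lem:main}
There are constants $C_n$ and integers $K(N)\ge4$, with $\log K(N)=o(\log N)$ as $N\to\infty$, for which the following holds. Let $(\vt,R)$ be an SQG-Reynolds flow with levels $(\Xi,A,N)$, and let $\JJ$ be a compact set containing $\JJ_f$ and the time supports of $\vt$ and $R$. Put $K=K(N)$ and $\la=N\Xi$. Then there is an SQG-Reynolds flow $(\vt+\Theta,R^*)$ with levels
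\[
(\Xi^*,A^*,N^*)=(KN\Xi,\ KA,\ 2N),
\]
supported at times within distance $3/N$ of $\JJ$. The spectrum of $\Theta$ lies in $|\xi|\ge\la/2$, and for every $n\ge0$,
\begin{gather}
M_n^*\le C_nNM_n,\label{eq:Mn}\\
\|\La^{-1/2}\Theta\|_n+\la^{-1}\|\nb\La^{-1/2}\Theta\|_n\le C_nA\la^{-1/2}M_n.\label{eq:Theta}
\end{gather}
\end{lem}

\section{Proof of the Main Lemma}

\subsection{Steady vortex arrays in a uniform stream}

For $b=(V,S)\in\R^2\times\Sym$ write $|b|=|V|+|S|$.

\begin{prop}\label{prop:block}
There are $r\in(0,1)$, $S_0\in\Sym$ and a smooth real function $\Psi(y,b)$ on $\T^2\times\{|b|\le r\}$, of mean zero in $y$, such that
\begin{equation}\label{eq:block}
(V+\nb^\perp\Psi)\cdot\nb\La\Psi=0,\qquad \bar Q[\Psi]=S_0+S.
\end{equation}
Here all operators act in $y$.
\end{prop}

We perturb an eigenfunction of $\La$ within the class of odd functions, $\Psi(-y)=-\Psi(y)$. The odd solutions of $\La\phi=\sqrt5\,\phi$ form a space $E$ with basis
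\[
e_1=\cos y_1\sin2y_2,\quad e_2=\sin2y_1\cos y_2,\quad e_3=\sin y_1\cos2y_2,\quad e_4=\cos2y_1\sin y_2.
\]
Our starting point is
\[
\Psi_0=e_1+2e_2=2\cos y_1\cos y_2\,(\sin y_2+2\sin y_1).
\]
It vanishes on the grid $\{\cos y_1\cos y_2=0\}$. This grid divides $\T^2$ into the four squares $z+(-\pi/2,\pi/2)^2$, $z\in\{0,\pi\}^2$, each of which is invariant under $y\mapsto-y$. Let $\Omega$ and $\Omega'$ be the squares centered at $(0,0)$ and $(\pi,0)$. Define the odd functions
\[
\gamma_1=1_\Omega\Psi_0,\qquad \gamma_2=1_\Omega\Psi_0^3,\qquad \gamma_3=1_{\Omega'}\Psi_0,\qquad \gamma_4=1_{\Omega'}\Psi_0^3.
\]
Let $\Pi$ be the $L^2$ projection onto $E'=\operatorname{span}\{\sin(y_1-2y_2),\sin(2y_1-y_2)\}\subset E$.

\begin{lem}\label{lem:algebra}
\textup{(i)} No nonzero element of $E$ is orthogonal to all of $\gamma_1,\dots,\gamma_4$.

\textup{(ii)} The map $\phi\mapsto(\bar Q[\Psi_0,\phi],\Pi\phi)$ is an isomorphism $E\to\Sym\times E'$.
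\end{lem}

\begin{proof}
(i) The reflection $y_1\mapsto\pi-y_1$ exchanges $\Omega$ and $\Omega'$. It changes the signs of $e_1,e_2,\Psi_0$ and fixes $e_3,e_4$. So if $\phi\in E$ is orthogonal to all $\gamma_i$, then its components in $\operatorname{span}\{e_1,e_2\}$ and $\operatorname{span}\{e_3,e_4\}$ are each orthogonal to $\gamma_1$ and $\gamma_2$.

Up to exchanging $y_1$ and $y_2$, which swaps $e_1$ with $e_2$ and $e_3$ with $e_4$, the relevant integrals over $\Omega$ that do not vanish by parity are
\begin{gather*}
\int e_1^2=\frac{\pi^2}4,\qquad \int e_1^4=\frac{9\pi^2}{64},\qquad \int e_1^2e_2^2=\frac{\pi^2}{16},\\
\int e_2e_3=\frac43\cdot\frac23,\qquad \int e_1^2e_2e_3=\frac8{15}\cdot\frac{16}{105},\qquad \int e_2^3e_3=\frac{32}{35}\cdot\frac45.
\end{gather*}
(In the second line, substitute $s=\sin y_l$ in each variable.) Expanding $\Psi_0^3=e_1^3+6e_1^2e_2+12e_1e_2^2+8e_2^3$ gives
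\begin{align*}
\int\gamma_1\,(e_1,e_2)&=\frac{\pi^2}4(1,2),&\int\gamma_2\,(e_1,e_2)&=\frac{\pi^2}{64}(57,96),\\
\int\gamma_1\,(e_3,e_4)&=\frac89(2,1),&\int\gamma_2\,(e_3,e_4)&=\frac{128}{1575}(78,21).
\end{align*}
The two vectors in each row are linearly independent, so $\phi=0$.

(ii) The functions $\sin(k\cdot y)$ with $k=(1,2)$ and $k=(2,1)$ span the kernel of $\Pi$ in $E$. They occur in $\Psi_0$ with coefficients $1/2$ and $1$. By \eqref{eq:Qbar}, $\bar Q[\Psi_0,\sin(k\cdot y)]$ is a nonzero multiple of $\tau(k)$. The first rows of these two matrices $\tau(k)$ are $(-2,-3/2)$ and $(-2,3/2)$, so they form a basis of $\Sym$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $X$ and $Y$ be the spaces of odd functions in $W^{1,4}(\T^2)$ and $L^4(\T^2)$. Normalize the norm of $X$ so that it dominates the supremum norm. The operator $\La:X\to Y$ is an isomorphism, and the inclusion $X\subset Y$ is compact. Hence $\La-\sqrt5:X\to Y$ has kernel $E$, and its range consists of the elements of $Y$ orthogonal to $E$. Define
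\begin{gather*}
\mathcal L:X\times\R^4\to Y\times\Sym\times E',\\
\mathcal L(\phi,p)=\Big((\La-\sqrt5)\phi-\sum_ip_i\gamma_i,\ \ 2\bar Q[\Psi_0,\phi],\ \ \Pi\phi\Big).
\end{gather*}
This map is an isomorphism. Indeed, by Lemma~\ref{lem:algebra}(i), any prescribed first component is attained for a unique $p$ and for a $\phi$ that is unique modulo $E$. By Lemma~\ref{lem:algebra}(ii), the other two components then determine $\phi$.

On the square centered at $z$ set $\ell_V(y)=V\cdot(y-z)^\perp$. This defines a bounded odd function on $\T^2$, with $\nb^\perp\ell_V=V$ off the grid. Fix a smooth odd function $\kappa$ with $\kappa(s)=0$ for $|s|\le1$ and $\kappa(s)=s$ for $|s|\ge2$, and put $\kappa_\eta(s)=\eta\kappa(s/\eta)$. Then $|\kappa_\eta'|\le C$ and $|\kappa_\eta(s)-s|\le C\eta$. For $(\Psi,p)\in X\times\R^4$ define
\begin{gather*}
H=\kappa_\eta(\Psi+\ell_V),\qquad
\mathcal N=\sqrt5\,H+1_\Omega(p_1H+p_2H^3)+1_{\Omega'}(p_3H+p_4H^3),\\
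\mathcal F_b(\Psi,p)=\big(\La\Psi-\mathcal N,\ \ \bar Q[\Psi]-S_0-S,\ \ \Pi(\Psi-\Psi_0)\big),\qquad S_0=\bar Q[\Psi_0].
\end{gather*}
For fixed $\eta$, this is a smooth function of $(\Psi,p,b)$ with values in $Y\times\Sym\times E'$.

Let $\eta$ be small, let $|b|\le\eta^2$, and let $(\Psi,p)$ lie in the ball $B=\{\|\Psi-\Psi_0\|_X+|p|\le\eta/4\}$. Then
\begin{equation}\label{eq:close}
|\Psi+\ell_V-\Psi_0|\le\eta/2.
\end{equation}
Thus $|H-\Psi_0|\le C\eta$ everywhere. Outside the set $Z_\eta=\{|\Psi_0|\le3\eta\}$ we have $H=\Psi+\ell_V$ and $\kappa_\eta'(\Psi+\ell_V)=1$. With $\epsilon_\eta=\eta+|Z_\eta|^{1/4}$, it follows that
\[
\sup_B\|d\mathcal F_b-\mathcal L\|\le C\epsilon_\eta,\qquad \|\mathcal F_b(\Psi_0,0)\|\le C\eta\,\epsilon_\eta,
\]
where $C$ is independent of $\eta$. The zero set of $\Psi_0$ has measure zero, so $\epsilon_\eta\to0$. We can therefore fix $\eta<1$ so that $\mathrm{Id}-\mathcal L^{-1}\mathcal F_b$ is a contraction of $B$ into its interior. Its fixed point $(\Psi(\cdot,b),p(b))$ solves $\mathcal F_b=0$. By the implicit function theorem it depends smoothly on $b$ for $|b|<\eta^2$. Take $r=\eta^2/2$.

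By \eqref{eq:close}, $\mathcal N$ vanishes on the fixed neighborhood $\{|\Psi_0|<\eta/2\}$ of the grid. Inserting a cutoff that vanishes near the grid, we can write $\La\Psi=\mathcal G(y,\Psi(y),p,V)$ with $\mathcal G$ smooth. If $b\mapsto\Psi$ is smooth into $W^{n,4}$, $n\ge1$, then so is the right side, and hence $b\mapsto\Psi$ is smooth into $W^{n+1,4}$. So $\Psi$ is smooth in $(y,b)$.

On each square, $\La\Psi$ is a function of $\Psi+\ell_V$, so $\nb^\perp(\Psi+\ell_V)\cdot\nb\La\Psi=0$. Near the grid, $\La\Psi=0$. This proves the first identity in \eqref{eq:block}, and the second is part of $\mathcal F_b=0$.
\end{proof}

Expand $\Psi(y,b)=\sum_{k\ne0}c_k(b)e^{ik\cdot y}$. For each $n$, the norms $\|c_k\|_{C^n}$ decay faster than any power of $|k|$. Let $\widehat C\ge4$ be a constant to be fixed in Section~\ref{sec:verify}. Define $K(N)$ as the least integer $K\ge\widehat C$ with
\begin{equation}\label{eq:K}
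\sum_{|k|>K/4}|k|^2\|c_k\|_{C^0}\le\frac1N.
\end{equation}
The rapid decay gives $\log K(N)=o(\log N)$. In the rest of this section, implicit constants are independent of $\widehat C$, of $K$, and of the given flow and its levels.

\subsection{Shape of the correction}

Let $a=2A/r$. Let $\rho(t)$ be a standard nonnegative mollifier at scale $\Xi^{-1}$, supported in $|t|\le\Xi^{-1}$. We let the parameters of the array depend on $(t,x)$ by setting
\[
b=(V,S)=\rho*_t\Big(\frac va,\ \frac{\la R}{a^2}\Big).
\]
By \eqref{eq:levels} and Bernstein's inequality,
\begin{equation}\label{eq:b}
|b|\le r,\qquad \|\nb b\|_0\lesssim\Xi,\qquad \|b\|_n\le M_n,\qquad \|b\|_{n+1}\lesssim\Xi M_n,
\end{equation}
and
\begin{equation}\label{eq:moll}
\Big\|V-\frac va\Big\|_0+\Big\|S-\frac{\la R}{a^2}\Big\|_0\le\frac{M_1}\Xi\le\frac1N.
\end{equation}
Choose a cutoff $0\le\chi(t)\le1$ that equals $1$ within distance $1/N$ of $\JJ$, is supported within distance $3/N$ of $\JJ$, and satisfies $\|\chi\|_n\lesssim_nN^n$. Since $\Xi\ge N$, we have $\chi b=b$. Define
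\[
w=\frac{a\chi}\la\sum_{0<|k|\le K/4}e^{i\la k\cdot x}\,L_{\la/20}\big[c_k(b)\big],\qquad \Theta=\La w,\qquad U=\nb^\perp w.
\]
The function $w$ is real, and its spectrum lies in $\frac9{10}\la\le|\xi|\le\frac12K\la$.

\subsection{A microlocal lemma}

For a function $F(y,b)$ write $F^\sharp(t,x)=F(\la x,b(t,x))$. For a symbol $m$ that is smooth away from the origin, set
\[
[m]=\sup_{|\xi|\ge1/2}\ \max_{l\le4}\ |\xi|^{-2}|\nb^lm(\xi)|.
\]

\begin{lem}\label{lem:micro}
For every such symbol and every $n\ge0$,
\begin{gather}
\big\|\la\,m(D/\la)w-a\chi\,(m(D_y)\Psi)^\sharp\big\|_0\lesssim[m]\,A/N,\label{eq:micro1}\\
\|\la\,m(D/\la)w\|_n+\Xi^{-1}\|\la\,m(D/\la)w\|_{n+1}\lesssim_n[m]\,AM_n.\label{eq:micro2}
\end{gather}
\end{lem}

\begin{proof}
Define a kernel on $\R^2$ by $\widehat{\KK}_k(\zeta)=m(k+\zeta)\varphi(20\zeta)$. Then
\[
m(D/\la)\big(e^{i\la k\cdot x}L_{\la/20}c\big)=e^{i\la k\cdot x}\int_{\R^2}c(x-h/\la)\,\KK_k(h)\,dh.
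\]
We have $\int\KK_k=m(k)$ and $|\KK_k(h)|\lesssim[m]|k|^2(1+|h|)^{-4}$. For $c=c_k(b)$, the integral therefore differs from $m(k)c_k(b)$ by at most $C[m]|k|^2\|c_k\|_{C^1}\Xi/\la$. Summing over $|k|\le K/4$, and using \eqref{eq:K} for the other modes, gives \eqref{eq:micro1}.

By \eqref{eq:tame}, \eqref{eq:b} and $N\le\Xi$,
\[
\|\chi c_k(b)\|_n+\Xi^{-1}\|\chi c_k(b)\|_{n+1}\lesssim_n\|c_k\|_{C^{n+1}}M_n.
\]
The phases and kernels do not depend on time, so \eqref{eq:micro2} follows by summation.
\end{proof}

We apply the lemma with $m=|\xi|$, $i\xi^\perp$ and $i\xi|\xi|$, for which $\la\,m(D/\la)w$ equals $\Theta$, $U$ and $\la^{-1}\nb\Theta$. We also use $m=i\xi e^{-z|\xi|}$, which gives $\nb e^{-z\La/\la}w$ and has $[m]\lesssim e^{-z/4}$. The choices $m=|\xi|^{1/2}$ and $m=i\xi|\xi|^{1/2}$ in \eqref{eq:micro2} prove \eqref{eq:Theta}.

\subsection{The error terms}

Adding $\Theta$ to $\vt$ changes the left side of \eqref{eq:reynolds} by
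\[
G=\pr_t\Theta+(v+U)\cdot\nb\Theta+U\cdot\nb\vt.
\]
Let $L=L_{\la/4}$. The terms of $G$ that are linear in $w$ have spectrum in $|\xi|\ge\la/2$. So \eqref{eq:Q} gives $LG=L(U\cdot\nb\Theta)=-\ddiv LQ[w]$. Tensors that depend only on time have zero divergence. Hence $\vt+\Theta$ satisfies \eqref{eq:reynolds}, with $\Xi^*$ in place of $\Xi$, for the stress $R^*=R_H+R_S+R_E$, where
\begin{align*}
R_H&=\RR(1-L)G,\\
R_S&=R+\frac{a^2\chi^2}\la S_0-LQ[w],\\
R_E&=(L_\Xi-L_{\Xi^*})\EE[\vt]-2L_{\Xi^*}Q[\La^{-1}f,w].
\end{align*}
These tensors take values in $\Sym$, have spectrum in $|\xi|\le2\Xi^*$, and have the required support in time.

\subsection{Estimates}

\begin{prop}\label{prop:stress}
The new stress satisfies
\[
\|R^*\|_0\lesssim\frac{A^2}{N\la},\qquad \|R^*\|_n\lesssim_n\frac{A^2}\la M_n.
\]
\end{prop}

\begin{proof}
\emph{The high frequency error.} By \eqref{eq:moll}, \eqref{eq:micro1} and $\chi V=V$,
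\[
v+U=a\chi\,(V+\nb^\perp\Psi)^\sharp+O(A/N),\qquad \nb\Theta=\la a\chi\,(\nb\La\Psi)^\sharp+O(\la A/N).
\]
The scalar product of the two main terms is zero by \eqref{eq:block}. Therefore
\[
\|(v+U)\cdot\nb\Theta\|_0\lesssim A^2\la/N=A^2\Xi.
\]
By \eqref{eq:micro2} and Bernstein's inequality, we also have $\|\pr_t\Theta\|_0\lesssim A\Xi$ and $\|U\cdot\nb\vt\|_0\lesssim A^2\Xi$. So $\|G\|_0\lesssim A^2\Xi$. Without using any cancellation, \eqref{eq:tame}, \eqref{eq:micro2} and $M_0\le4$ give $\|G\|_n\lesssim_nA^2\la M_n$. A dyadic decomposition shows that the kernel of $\RR(1-L)$ has $L^1$ norm $O(\la^{-2})$. This proves both bounds for $R_H$.

\emph{The low frequency error.} We have $Q[w]=\la^{-1}\int_0^\infty\tau(\nb e^{-z\La/\la}w)\,dz$. By \eqref{eq:micro1},
\[
\nb e^{-z\La/\la}w=a\chi\,(\nb e^{-z\La}\Psi)^\sharp+O(e^{-z/4}A/N),
\]
and hence
\[
Q[w]=\frac{a^2\chi^2}\la\,Q[\Psi]^\sharp+O\Big(\frac{A^2}{N\la}\Big).
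\]
The function $Q[\Psi]$ is smooth in $(y,b)$. By \eqref{eq:block} it has the form $S_0+S+\sum_{k\ne0}d_k(b)e^{ik\cdot y}$, with $\sum_k\|d_k\|_{C^1}<\infty$. Let $\KK$ be the kernel of $L$ on $\R^2$. Since $Le^{i\la k\cdot x}=0$ for $k\ne0$, every smooth $d$ satisfies
\[
|L(d\,e^{i\la k\cdot x})|=\Big|\int\big(d(x-h)-d(x)\big)e^{-i\la k\cdot h}\KK(h)\,dh\Big|\lesssim\la^{-1}\|\nb d\|_0.
\]
Also $LS=S$, because $2\Xi\le\la/4$. With \eqref{eq:b} we obtain $L(Q[\Psi]^\sharp)=S_0+S+O(1/N)$. As $\chi^2S=S$, it follows from \eqref{eq:moll} that
\[
R_S=R-\frac{a^2}\la S+O\Big(\frac{A^2}{N\la}\Big)=O\Big(\frac{A^2}{N\la}\Big).
\]
By \eqref{eq:tame} and \eqref{eq:micro2}, each of the three terms defining $R_S$ is $O_n(A^2\la^{-1}M_n)$ in the norm $\|\cdot\|_n$.

\emph{The error involving $f$.} The operators $e^{-z\La}$ are contractions on $C^0$. Moreover, $\int_0^\infty\|\nb e^{-z\La}g\|_{C^0}\,dz\le\sum_k|\hat g(k)|\lesssim\|g\|_{C^2}$. Therefore
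\[
\|Q[g,\La^{-1}\vt]\|_n\lesssim_n\|g\|_{C^{n+2}_{t,x}}\|v\|_n.
\]
The symbol of $L_\Xi-L_{\Xi^*}$ vanishes for $|\xi|\le\Xi$, and $\vt$ has spectrum in $|\xi|\le\Xi/2$. So in the first term of $R_E$ we may replace $\La^{-1}f$ and $R_f$ by their images under $1-L_{\Xi/4}$. These are $O(\Xi^{-2})$ in each $C^m_{t,x}$ norm. The first term is thus $O_n(\Xi^{-2}AM_n)$ in $\|\cdot\|_n$. By \eqref{eq:micro2}, the second is at most
\[
C_n\int_0^\infty\|\nb e^{-z\La}w\|_n\,dz\lesssim_n\la^{-1}AM_n.
\]
Since $\Xi^2\ge\la$ and $A\ge N$, we conclude that $\|R_E\|_n\lesssim_nA^2(N\la)^{-1}M_n$ for all $n\ge0$.
\end{proof}

\subsection{Verifying the new levels}\label{sec:verify}

By \eqref{eq:micro2}, $\|\vt+\Theta\|_n+\|v+U\|_n\lesssim_nAM_n$. Moreover,
\[
\frac{(A^*)^2}{N^*\Xi^*}=\frac K2\cdot\frac{A^2}{N\la}.
\]
Proposition~\ref{prop:stress} now gives \eqref{eq:Mn}, with constants independent of $K$. If $\widehat C$ is large enough, the same estimates give the first two conditions of \eqref{eq:levels} at the new levels. If also $\widehat C\ge2C_1$, then
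\[
M_1^*\le C_1NM_1\le C_1\Xi\le K\Xi/2=\Xi^*/N^*.
\]
Finally, $A^*\ge N^*$, and $\vt+\Theta$ has spectrum in $|\xi|\le\Xi^*/2$. This proves Lemma~\ref{lem:main}. \qed

\section{The Main Lemma Yields Solutions That Are Smooth in Time}\label{sec:iter}

\subsection{The base case}

Let $N_0\ge10$ be an integer so large that $K(N)\le N$ for all $N\ge N_0$. Let $B_f=1+\sup_{\mu\ge1}\|L_\mu R_f\|_1$, which is finite. Set
\[
\Xi_0=N_0^3,\qquad A_0=B_f^{1/2}N_0^2,\qquad \vt_0=0,\qquad R_0=L_{\Xi_0}R_f.
\]
Then \eqref{eq:reynolds} holds, $A_0^2/(N_0\Xi_0)=B_f$, and $M_1\le N_0+1\le\Xi_0/N_0$. So $(\vt_0,R_0)$ is an SQG-Reynolds flow with levels $(\Xi_0,A_0,N_0)$, supported at times in $\JJ_f$.

\subsection{Growth of the parameters}

Iterating Lemma~\ref{lem:main} gives flows $(\vt_q,R_q)$ and corrections $\Theta_q=\vt_{q+1}-\vt_q$. With $K_q=K(N_q)$ and $\la_q=N_q\Xi_q$, the parameters satisfy
\[
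N_q=2^qN_0,\qquad A_{q+1}=K_qA_q,\qquad \la_{q+1}=2N_qK_q\la_q.
\]
Thus $\la_q\ge2^{q^2/2}$. On the other hand $\log K_q=o(q)$, so $\log A_q=o(q^2)$. Using also $K_q\le N_q$, we get
\begin{equation}\label{eq:growth}
A_q\lesssim_{\epsilon,N_0}\la_q^\epsilon\quad\text{for every }\epsilon>0,\qquad\qquad A_q^2/\la_q\le2^{-q}B_f.
\end{equation}
Let $M_{n,q}$ be the value of $M_n$ at stage $q$. By \eqref{eq:Mn},
\begin{equation}\label{eq:crude}
M_{n,q}\le C_n^q\,N_0\cdots N_{q-1}\,M_{n,0}\le C_n^q\la_qM_{n,0}\lesssim_{n,N_0}\la_q^2.
\end{equation}
The exponent on the right does not depend on $n$.

\subsection{Regularity of the solution}

We interpolate between the bounds \eqref{eq:Theta} of orders $0$ and $m>n$, using \eqref{eq:tame}, \eqref{eq:crude} and $M_{0,q}\le4$. This gives
\[
\|\La^{-1/2}\Theta_q\|_n+\la_q^{-1}\|\nb\La^{-1/2}\Theta_q\|_n\lesssim_{m,N_0}A_q\,\la_q^{-1/2+2n/m}.
\]
Interpolating in space as well, and using \eqref{eq:growth},
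\[
\|\La^{-1/2}\Theta_q\|_{C_t^nC_x^\alpha}\lesssim_{m,\epsilon,N_0}\la_q^{\alpha-1/2+\epsilon+2n/m}.
\]
Given $n$ and $\alpha<1/2$, the exponent is negative for small $\epsilon$ and large $m$. The construction does not depend on $n$, $\alpha$, $\epsilon$ or $m$. Hence $\La^{-1/2}\vt_q$ converges to a limit $\La^{-1/2}\vt$ in every one of these spaces.

In particular, $Q[\La^{-1}\vt_q]$ and $\EE[\vt_q]$ converge in $C^0_tL^1_x$. Also $\Xi_q\to\infty$, and $\|R_q\|_0\le2^{-q}B_f$. Passing to the limit in \eqref{eq:reynolds} gives \eqref{eq:target}. So $f+\vt$ is a weak solution.

\section{The h-principle}\label{sec:h}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
If $\JJ_f$ is empty, take $\theta^{(i)}=f$. Otherwise let $\theta^{(i)}=f+\vt$ be the solution of Section~\ref{sec:iter} for some admissible $N_0>6i$. The time support of $\vt$ is within distance $\sum_q3/N_q=6/N_0$ of $\JJ_f$, which gives (i). Its spectrum lies in $|\xi|\ge\la_0/2>i$, which gives (ii). By \eqref{eq:Theta} and \eqref{eq:growth},
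\[
\|\La^{-1/2}(\theta^{(i)}-f)\|_0\le4C_0\sum_qA_q\la_q^{-1/2}\lesssim B_f^{1/2},
\]
uniformly in $i$. By (ii), the pairing of $\La^{-1/2}(\theta^{(i)}-f)$ with $\zeta(t)e^{\sqrt{-1}\,k\cdot x}$, where $\zeta\in L^1(\R)$, vanishes once $i\ge|k|$. These test functions span a dense subspace of $L^1(\R\times\T^2)$, so (iii) follows.
\end{proof}

To obtain nonuniqueness for a smooth mean zero datum, multiply its local classical solution by a time cutoff equal to $1$ near $t=0$. Let $f$ be the result plus $c\,\zeta(t)\sin x_1$, where $c\in\R$ and $\zeta$ is a bump function supported at later times. For large $i$, the solution $\theta^{(i)}$ agrees with the classical one near $t=0$ by (i). Different values of $c$ give different solutions by (ii).

\section{Conservation at the Endpoint}

This section is independent of the construction. Let $\theta$ be a weak solution on $I$ with $\La^{-1/2}\theta$ bounded in $C_x^{1/2}$. Constants may depend on this bound and on a fixed compact interval $I'\subset I$. The equation shows that each Fourier coefficient of $\theta$ is Lipschitz in time after modification on a null set, and we work with this representative.

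Let $P_j=L_{2^j}-L_{2^{j-1}}$ for $j\ge0$. Write $\theta_j=P_j\theta$ and $\theta_{\le j}=\sum_{i=0}^j\theta_i=L_{2^j}\theta$, and likewise for $u$ and $\psi$. At every time,
\begin{equation}\label{eq:LP}
\|\theta_j\|_{L^\infty}+\|u_j\|_{L^\infty}+2^j\|\psi_j\|_{L^\infty}\lesssim1,\qquad \|u_{\le j}\|_{L^2}\lesssim\sqrt{j+1}.
\end{equation}
The second bound follows from the first by almost orthogonality. With the notation $\xi\times\zeta=\xi_1\zeta_2-\xi_2\zeta_1$, set
\[
g_j=u_{\le j}\cdot\nb\psi_j=u_{\le j}\times u_j.
\]

\subsection{Sweeping by the coarse flow}

The first part of the next lemma is an SQG version of the estimates along the coarse scale flow in \cite{Is}.

\begin{lem}\label{lem:sweep}
We have $\|\pr_t\psi_j+g_j\|_{L^\infty}\lesssim1$. If \eqref{eq:hyp} holds, then $\|g_j\|_{L^1(I'\times\T^2)}=o(\sqrt j)$.
\end{lem}

\begin{proof}
Let $T_j=\La^{-1}P_j$, so that $\pr_t\psi_j=\sum_{a,b}T_j\ddiv Q[\psi_a,\psi_b]$. Since $\|\nb e^{-z\La}\psi_a\|_{L^\infty}\lesssim e^{-c2^az}$, we have $\|Q[\psi_a,\psi_b]\|_{L^\infty}\lesssim2^{-\max(a,b)}$. If $\max(a,b)>j+5$, the corresponding term vanishes unless $|a-b|\le3$. These terms therefore contribute at most $C\sum_{a>j}2^{j-a}\lesssim1$.

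By \eqref{eq:Q}, the remaining terms add up to $-T_j(u_{\le j+5}\cdot\nb\theta_{\le j+5})$. The kernel of $T_j$ has first absolute moment $O(4^{-j})$, and the gradients of $u_{\le j+5}$ and $\theta_{\le j+5}$ are $O(2^j)$. Commuting $T_j$ with the velocity thus gives $-u_{\le j+5}\cdot\nb\psi_j+O(1)$, which is $-g_j+O(1)$. This proves the first assertion.

Together with \eqref{eq:LP}, it gives
\begin{equation}\label{eq:dt}
\|\pr_t\psi_j\|_{L^2_x}\lesssim\sqrt{j+1},\qquad \|\pr_tu_j\|_{L^2_x}+\|\pr_tu_{\le j}\|_{L^2_x}\lesssim2^j\sqrt{j+1}.
\end{equation}
By Cauchy--Schwarz, $\|\pr_tg_j\|_{L^1_x}\lesssim j2^j$ for $j\ge1$. Now average the relation $\pr_t\psi_j+g_j=O(1)$ over $[t,t+h]$. With norms taken in $L^1(I'\times\T^2)$, we get
\[
\|g_j\|\lesssim h^{-1}2^{-j}\|\delta_h\theta_j\|+hj2^j+1.
\]
Choose $h=\sigma2^{-j}j^{-1/2}$ with $0<\sigma\le1$. Then \eqref{eq:hyp} gives $\limsup_jj^{-1/2}\|g_j\|\lesssim\sigma$, and $\sigma$ is arbitrary.
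\end{proof}

\subsection{The region where the coarse flow is slow}

The next lemma does not use the equation. It is a heat flow analogue of the occupation time bound for a martingale that comes from Tanaka's formula.

\begin{lem}\label{lem:occ}
At every time, for all $\mu\ge1$ and $J\ge1$,
\[
\sum_{j=1}^J\int_{\{|u_{\le j}|\le\mu\}}|u_j|^2\,dx\lesssim\mu\sqrt J.
\]
\end{lem}

\begin{proof}
Let $v_s=e^{s\Delta}u$. For $s\in[4^{-j},4^{1-j}]$, summing over dyadic pieces in \eqref{eq:LP} gives
\begin{equation}\label{eq:heat}
\|v_s-u_{\le j}\|_{L^\infty}\lesssim1,\qquad \|\nb v_s\|_{L^\infty}\lesssim2^j.
\end{equation}
The function $\Phi(v)=(\mu^2+|v|^2)^{1/2}-\mu$ satisfies $0\le\Phi(v)\le|v|$. Its Hessian is at least $W(v)\,\mathrm{Id}$, where $W(v)=\mu^2(\mu^2+|v|^2)^{-3/2}$. Hence $\frac d{ds}\int\Phi(v_s)\,dx\le-\int W(v_s)|\nb v_s|^2dx$. By \eqref{eq:LP} and \eqref{eq:heat},
\begin{equation}\label{eq:tanaka}
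\int_{4^{-J}}^1\int_{\T^2}W(v_s)|\nb v_s|^2\,dx\,ds\le\|v_{4^{-J}}\|_{L^1}\lesssim\sqrt J.
\end{equation}

Let $s\in[4^{-j},4^{1-j}]$. We recover $u_j$ from $\nb v_s$ by the operator $P_je^{-s\Delta}\Delta^{-1}\operatorname{div}$, whose kernel on $\R^2$ is bounded by $C2^j(1+2^j|h|)^{-10}$. By Cauchy--Schwarz,
\[
|u_j(x)|^2\lesssim\int_{\R^2}(1+2^j|h|)^{-10}\,|\nb v_s(x-h)|^2\,dh.
\]
If $|u_{\le j}(x)|\le\mu$, then \eqref{eq:heat} gives $|v_s(x-h)|\lesssim\mu(1+2^j|h|)$, and so
\[
W(v_s(x-h))\gtrsim\mu^{-1}(1+2^j|h|)^{-3}.
\]
Integrating over these $x$, we obtain
\[
\int_{\{|u_{\le j}|\le\mu\}}|u_j|^2\,dx\lesssim\mu\,4^{-j}\int_{\T^2}W(v_s)|\nb v_s|^2\,dx.
\]
Average over $s\in[4^{-j},4^{1-j}]$, sum over $j$, and apply \eqref{eq:tanaka}.
\end{proof}

\begin{prop}\label{prop:align}
If \eqref{eq:hyp} holds, then for every fixed $d\ge1$,
\[
\lim_{J\to\infty}\frac1J\sum_{j=1}^J\|u_j\times u_{j+d}\|_{L^1(I'\times\T^2)}=0.
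\]
\end{prop}

\begin{proof}
Fix $\epsilon>0$ and put $\mu=\epsilon\sqrt J$, with $J$ so large that $\mu\ge1$. Any three planar vectors satisfy $(\xi\times\zeta)v+(\zeta\times v)\xi+(v\times\xi)\zeta=0$. Taking $\xi=u_j$, $\zeta=u_{j+d}$ and $v=u_{\le j}$, and using \eqref{eq:LP}, we find
\[
|u_{\le j}|\,|u_j\times u_{j+d}|\lesssim|g_j|+|g_{j+d}|+d.
\]
By Lemma~\ref{lem:sweep}, the sets $\{|u_{\le j}|>\mu\}$ contribute $o(\sqrt J)/\mu$ to the average, and this tends to zero. On their complements we use $|u_j\times u_{j+d}|\lesssim|u_j|$. By Cauchy--Schwarz and Lemma~\ref{lem:occ}, they contribute at most $C(\mu/\sqrt J)^{1/2}=C\epsilon^{1/2}$. Let $\epsilon\to0$.
\end{proof}

\subsection{The flux of the Hamiltonian}

Let $\HH_n=\frac12\langle\theta,\psi_{\le n}\rangle$ and
\[
T_{abc}=\int_{\T^2}\theta_b\,(u_a\times u_c)\,dx=-\int_{\T^2}\psi_c\,u_a\cdot\nb\theta_b\,dx.
\]
The next estimate expresses the locality of the flux in frequency, in the spirit of \cite{CCFS}.

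\begin{lem}\label{lem:flux}
For $c<a$ we have $|T_{abc}|\lesssim2^{-(a-c)-|a-b|}$. For almost every time,
\[
\HH_n'=\sum_{c\le n<a}\ \sum_bT_{abc}.
\]
\end{lem}

\begin{proof}
If $b\ge a+4$, the frequency supports force $T_{abc}=0$. If $b\le a-4$, they force $T_{abc}=0$ unless $c\ge a-3$, and then the second expression for $T_{abc}$ is $O(2^{b-c})$, as required.

Suppose that $|a-b|\le3$. Put $F=\sum_{|i-a|\le5}\psi_i$, $\mathsf A=\La P_b$ and $\mathsf B_l=\pr_lP_a$. Then $T_{abc}=-\sum_l\langle\mathsf AF,u_c^l\,\mathsf B_lF\rangle$. The operator $\mathsf A$ is symmetric, $\mathsf B_l$ is antisymmetric, and they commute. Therefore
\[
2\langle\mathsf AF,u_c^l\,\mathsf B_lF\rangle=\big\langle F,\ [\mathsf A,u_c^l]\mathsf B_lF-[\mathsf B_l,u_c^l]\mathsf AF\big\rangle.
\]
The kernels of $\mathsf A$ and $\mathsf B_l$ have first absolute moments $O(1)$. So both commutators have norm $O(\|\nb u_c\|_{L^\infty})=O(2^c)$ on $L^\infty$. Since $F=O(2^{-a})$ while $\mathsf AF$ and $\mathsf B_lF$ are $O(1)$, we obtain $|T_{abc}|\lesssim2^{c-a}$.

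Finally, by \eqref{eq:Q} and the continuity of $Q$,
\[
\HH_n'=\langle\pr_t\theta,\psi_{\le n}\rangle=\lim_{m\to\infty}\sum_{c\le n}\ \sum_{a,b\le m}T_{abc}.
\]
The terms with $a\le n$ cancel because $T_{abc}=-T_{cba}$. The rest of the series converges absolutely by the bound just proved.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix $d_0\ge1$. For each $d$, there are at most $d$ pairs $c\le n<a$ with $a-c=d$. So in Lemma~\ref{lem:flux}, the terms with $a-c>d_0$ or $|a-b|>d_0$ contribute $O(d_02^{-d_0})$. For the other terms we use $|T_{abc}|\lesssim\|u_a\times u_c\|_{L^1_x}$. This gives
\[
|\HH_n'|\lesssim d_02^{-d_0}+d_0\sum_{d=1}^{d_0}\ \sum_{\substack{c\ge0\\ n-d<c\le n}}\|u_c\times u_{c+d}\|_{L^1_x}.
\]
Integrate over $I'$ and average over $1\le n\le J$. Applying Proposition~\ref{prop:align} and then letting $d_0\to\infty$, we find
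\[
\lim_{J\to\infty}\frac1J\sum_{n=1}^J\int_{I'}|\HH_n'|\,dt=0.
\]
Since $\HH_n(t)\to\HH(t)$ for every $t$, the Hamiltonian is constant on $I'$, and hence on $I$.

In case (a) we have $\|\delta_h\theta_j(t)\|_{L^\infty}\lesssim\|\delta_h\La^{-1/2}\theta(t)\|_{C^{1/2}}$. This tends to zero as $h\to0$, uniformly in $j$ and in $t\in I'$, so \eqref{eq:hyp} holds. In case (b), use $\|\delta_h\theta_j\|_{L^1}\lesssim2^{j/2}\|\delta_h\La^{-1/2}\theta\|_{L^1}$. For $0<h\le2^{-j}j^{-1/2}$ we have $h^{1/2}|\log h|^{1/4}\lesssim2^{-j/2}$, and \eqref{eq:hyp} follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $\alpha<1/2$. Apply Theorem~\ref{thm:h} to $f=\zeta(t)\sin x_1$, where $0\ne\zeta\in C_c^\infty(\R)$. The solution $\theta^{(1)}$ has compact support in time by (i), is nonzero by (ii), and belongs to the class \eqref{eq:class} for every $\beta$.

If $\alpha\ge1/2$, a solution in the class \eqref{eq:class} with compact support in time has constant Hamiltonian by Theorem~\ref{thm:rigid}(a). It is therefore zero.
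\end{proof}

\begin{remk}\label{rem:auto}
The estimates \eqref{eq:LP} and \eqref{eq:dt} do not use \eqref{eq:hyp}. So every weak solution with $\La^{-1/2}\theta$ bounded in $C^{1/2}_x$ satisfies, for $0<h<1/2$,
\[
\|\delta_h\La^{-1/2}\theta\|_{L^2_x}\lesssim\sum_{j\ge0}2^{j/2}\min\big\{2^{-j},\,h\sqrt{j+1}\big\}\lesssim h^{1/2}|\log h|^{1/4}.
\]
By Theorem~\ref{thm:rigid}(b), any improvement of this rate forces the Hamiltonian to be conserved.
\end{remk}

\end{document}
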